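# Huber-robust confidence sequences: a short proof, and a width bound that needs no probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Ramdas constructed confidence sequences for a mean that tolerate heavy tails and total variation contamination, and proved that their width has the optimal order with high probability. We show that if observations are clipped *asymmetrically*, the width bound follows by adding the two inequalities that define the interval. It then holds for every data sequence, and the constant falls from 28 to 11. We also give a short proof for the original intervals, with the original constants and parameter ranges, and make that bound uniform in time. Both proofs are self-contained and cover all moments $1<p\le2$.

## 1. The theorem and what is new

### Setting

Fix $1<p\le 2$, $\kappa>0$, $\varepsilon\ge0$ and $\alpha,\delta\in(0,1)$, and put $q=p/(p-1)$. An unknown law $P$ has mean $\mu$ and satisfies $\mathbb E_P|X-\mu|^p\le\kappa$. We observe i.i.d. $X_1,X_2,\dots$ from a law $Q$ with $\sup_S|P(S)-Q(S)|\le\varepsilon$.

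A *robust confidence sequence* is a sequence of data-dependent sets that, for every such $P$ and $Q$, all contain $\mu$ with probability at least $1-\alpha$.

As usual, $X_i$ is $\mathcal F_i$-measurable and independent of $\mathcal F_{i-1}$. Let $(\lambda_i)$ be predictable weights, and write
$$Y_i=\lambda_i(X_i-\mu),\qquad v_i=|\lambda_i|^p\kappa .$$
The width bounds concern constant weights $\lambda_i=\lambda=(v/\kappa)^{1/p}$, for which $v_i=v$. There are two regimes:

- **(V)** $p=2$, $\ \kappa=\sigma^2$, $\ 0<\varepsilon\le 1/7$, $\ v=\varepsilon/4$.
- **(M)** $1<p\le2$, $\ 0<\varepsilon\le 1/(7q)$, $\ v=\varepsilon$.

### The known result

Put $g(y)=1+y+|y|^p/p$. Let $\phi$ be the odd function that equals $\log g$ on $[-1,0]$ and is constant on $(-\infty,-1]$. For $p=2$ this is Catoni's narrowest influence function [C]. Define
$$f_t(m)=\sum_{i\le t}\phi\big(\lambda_i(X_i-m)\big),\qquad 
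b_t=\log\frac2\alpha+\sum_{i\le t}\log\Big(1+\frac{v_i}p+\Big(p-\frac1p\Big)\varepsilon\Big),$$
and let $I_t=\{m:|f_t(m)|\le b_t\}$.

**Theorem (Wang and Ramdas [WR, Theorems 1, 2, 4 and 5]).** *For any predictable weights, $(I_t)$ is a robust confidence sequence. For each fixed $t\ge v^{-1}\log\frac{4}{\alpha\delta}$, with probability at least $1-\delta$,*
$$\operatorname{diam}I_t\le 28\,\sigma\sqrt\varepsilon\ \text{ in (V)},\qquad 
\operatorname{diam}I_t\le 14\,q\,\kappa^{1/p}\varepsilon^{1/q}\ \text{ in (M)}.\tag{1}$$

In (V), [WR] assume that the inequality on $t$ is strict. They also show that no robust confidence sequence can improve on the order $\sigma\sqrt\varepsilon$.

Their coverage proof is short, and the work lies in (1). Following [C], they build a second family of supermartingales indexed by $m$ and derive a high-probability envelope for $f_t(m)$. They then prove that an equation involving this envelope has a root, and estimate the root. The two regimes are treated separately, using five auxiliary lemmas (Lemmas 7–11 of the arXiv version). Bhatt, Fang, Li and Samorodnitsky [BFLS] use the same root analysis in the uncontaminated case. I know of no simpler published proof of the theorem.

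### What is new

**Theorem 1 (Section 3)** obtains the guarantee of Wang and Ramdas, in a stronger form, by a different argument. It replaces $\phi$ by an asymmetric clip. The second family of supermartingales, the parameter $\delta$ and the root analysis all disappear. The constants $28$ and $14q$ become $11$ and $17/2$. In particular, the second no longer diverges as $p\downarrow1$.

**Theorem 2 (Section 4)** proves the displayed theorem for the sets $I_t$ themselves, with (1) holding at all admissible times simultaneously. It keeps Catoni's idea of testing the monotone function $f_t$ at two points. However, it solves no equation and treats both regimes together.

Section 5, which is not needed for either proof, shows that asymmetric clipping also approaches the exact optimal limiting width.

**Borrowed ideas.** Clipping for robustness goes back to Huber [H]. The lemma in Section 2 is the coverage argument of [WR], stated for a general function and reproved here. For uncontaminated M-estimators, van Parys and Zwart [PZ] also test at a prescribed margin. They use a two-point inequality related to (3) below to decide when a suitable estimating function exists.

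## 2. The only probabilistic step

**Lemma.** *Let $\ell:\mathbb R\to\mathbb R$ be measurable. Suppose that $e^{\ell}$ takes its values in an interval of length $\omega$, and that for some $A>0$, $B\in\mathbb R$ and $C\ge0$,*
$$e^{\ell(y)}\le A+By+C|y|^p\qquad\text{for all }y.$$
*Let $\beta\in(0,1)$. With probability at least $1-\beta$, for all $t$, both $\sum_{i\le t}\ell(Y_i)$ and $\sum_{i\le t}\ell(-Y_i)$ are strictly less than*
$$\log\frac2\beta+\sum_{i\le t}\log(A+Cv_i+\omega\varepsilon).$$

*Proof.* If a function $G$ takes its values in an interval of length $\omega$, then $\mathbb E_QG\le\mathbb E_PG+\omega\varepsilon$. To see this, integrate $Q(G>u)\le P(G>u)+\varepsilon$ over that interval.

Now fix a sign. Since $X-\mu$ has mean zero under $P$,
$$\mathbb E\big[e^{\ell(\pm Y_i)}\mid\mathcal F_{i-1}\big]\le A+Cv_i+\omega\varepsilon .$$
Hence $M_t=\prod_{i\le t}e^{\ell(\pm Y_i)}/(A+Cv_i+\omega\varepsilon)$ is a nonnegative supermartingale with $M_0=1$. Let $\tau$ be the first time that $M_t\ge2/\beta$. Then $(2/\beta)\,\mathbb P(\tau\le n)\le\mathbb E M_{\tau\wedge n}\le1$ for every $n$, so $\mathbb P(\tau<\infty)\le\beta/2$. (This is Ville's inequality [V].) Take a union bound over the two signs. ∎

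## 3. Asymmetric clipping

Let $\psi(y)$ be $y$ clipped to the interval $[\log\frac34,\ \log 3]$. Put
$$r_t=\log\frac2\alpha+\sum_{i\le t}\Big(v_i+\frac94\varepsilon\Big),$$
$$J_t=\Big\{m:\ \sum_{i\le t}\psi\big(\lambda_i(X_i-m)\big)\le r_t\ \text{ and }\ \sum_{i\le t}\psi\big(\lambda_i(m-X_i)\big)\le r_t\Big\}.$$
For nonnegative weights, $J_t$ is a closed interval. If it is empty, replace it by $\{0\}$, which affects none of the claims below.

**Theorem 1.** *For any predictable weights, $(J_t)$ is a robust confidence sequence. For every $t\ge v^{-1}\log\frac2\alpha$ and **every** data sequence,*
$$\operatorname{diam}J_t\le 11\,\sigma\sqrt\varepsilon\ \text{ in (V)},\qquad 
\operatorname{diam}J_t\le \tfrac{17}2\,\kappa^{1/p}\varepsilon^{1/q}\ \text{ in (M)}.$$

*Proof of coverage.* We claim that
$$e^{\psi(y)}\le 1+y+|y|^p.\tag{2}$$
For $|y|\le1$, both $e^y$ and $\frac34$ are at most $1+y+y^2$, and $y^2\le|y|^p$. For $y\ge1$, the right side is at least $3$. For $y\le-1$, the right side is at least $1$ and the left side is $\frac34$. This proves (2). Now apply the Lemma with $\omega=\frac94$ and $\beta=\alpha$, and use $\log(1+u)\le u$.

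*Proof of the width bound.* For all real $x$ and $y$,
$$\psi(x)+\psi(y)\ \ge\ \min\{x+y,\ \log\tfrac94\}.\tag{3}$$
Indeed, if neither argument exceeds $\log3$, clipping can only increase them. Otherwise one term equals $\log3$ and the other is at least $\log\frac34$.

Let $m<m'$ lie in $J_t$. Add the first defining inequality for $m$ to the second one for $m'$. By (3), the data cancel:
$$\min\{\lambda(m'-m),\ \log\tfrac94\}\ \le\ \frac{2r_t}{t}\ \le\ 4v+\frac92\varepsilon .$$
The right side is $\frac{11}2\varepsilon\le\frac{11}{14}$ in (V), and $\frac{17}2\varepsilon\le\frac{17}{28}$ in (M). Both are less than $\log\frac94=0.81\ldots$, so the minimum is its first entry. Therefore
$$m'-m\le\Big(4v+\frac92\varepsilon\Big)\Big/\lambda .$$
Substituting $\lambda=\sqrt\varepsilon/(2\sigma)$ in (V), or $\lambda=(\varepsilon/\kappa)^{1/p}$ in (M), gives the claim. ∎

**Why the asymmetry matters.** With a bounded odd function such as $\phi$, outliers on opposite sides cancel. If half the data equal $L$ and half equal $-L$, with $L$ large, then $f_t$ vanishes on $[-L+1/\lambda,\ L-1/\lambda]$. So $I_t$ has no deterministic width bound, and any analysis of it must show that such data are unlikely. With $\psi$, an observation clipped from above in one sum contributes at least $\log\frac94>0$ to the two sums together. No such argument is then needed.

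## 4. The original intervals

**Theorem 2.** *For any predictable weights, $(I_t)$ is a robust confidence sequence. In each of the regimes (V) and (M), with probability at least $1-\delta$, the bound (1) holds simultaneously for all $t\ge v^{-1}\log\frac4{\alpha\delta}$.*

The proof applies the Lemma to $\phi$ for coverage, and to one translate of $\phi$ for width.

*Proof of coverage.* The function $g$ decreases on $(-\infty,-1]$ to $g(-1)=1/p$, and increases afterwards. Thus $\phi$ is nondecreasing, and $e^\phi$ takes its values in $[1/p,p]$. This interval has length $\omega=p-1/p\le\frac32$.

Also $e^\phi\le g$. On $[-1,0]$ this is an equality. On $[0,1]$ it follows from
$$g(y)g(-y)=(1+y^p/p)^2-y^2\ge1+y^p-y^2\ge1 .$$
As $y$ moves away from $[-1,1]$ in either direction, $\phi$ stays constant while $g$ grows.

Apply the Lemma with $(A,B,C)=(1,1,1/p)$ and $\beta=\alpha$. Since $\phi$ is odd, it gives $|f_t(\mu)|<b_t$ for all $t$, with probability at least $1-\alpha$.

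*Proof of the width bound.* Take $(h,c)=(7\varepsilon,1)$ in (V) and $(h,c)=(7q\varepsilon,2)$ in (M). In both cases $0<h\le1$, and $2h/\lambda$ is exactly the bound in (1). For all $y$,
$$|y-h|^p\le h^p-ph^{p-1}y+c|y|^p.\tag{4}$$
In (V) this is the identity $(y-h)^2=h^2-2hy+y^2$. The case (M) is checked at the end of the proof.

Using $e^\phi\le g$, then (4), then $h^p\le h$, we obtain
$$e^{\phi(y-h)}\le\Big(1-\frac hq\Big)+(1-h^{p-1})\,y+\frac cp|y|^p .$$
Apply the Lemma to $\ell(y)=\phi(y-h)$ with $\beta=\delta$. Use $\log(1+u)\le u$ both in its conclusion and in $b_t$. With probability at least $1-\delta$, for both signs and all $t\ge v^{-1}\log\frac4{\alpha\delta}$,
$$\frac1t\Big(\sum_{i\le t}\phi(\pm Y_i-h)+b_t\Big)\ <\ v+\frac{1+c}{p}\,v+3\varepsilon-\frac hq .$$
In (V), the right side equals $(\frac14+\frac14+3-\frac72)\varepsilon=0$. In (M), it is at most $(1+3+3-7)\varepsilon=0$. Since $\phi$ is odd, the two signs give
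$$f_t(\mu+h/\lambda)<-b_t,\qquad f_t(\mu-h/\lambda)>b_t .$$
As $f_t$ is nonincreasing, $I_t\subset(\mu-h/\lambda,\ \mu+h/\lambda)$. This proves (1).

It remains to check (4) with $c=2$, a standard inequality of von Bahr–Esseen type [BE]. The function $s(u)=\operatorname{sgn}(u)|u|^{p-1}$ satisfies
$$|s(a)-s(b)|\le2|a-b|^{p-1}.$$
For $a,b$ of the same sign, this follows from the subadditivity of $u^{p-1}$ on $[0,\infty)$. For opposite signs, it follows from $|a|,|b|\le|a-b|$. Hence
$$|y-h|^p-h^p+ph^{p-1}y=p\int_0^y\big(s(u-h)-s(-h)\big)\,du\le2|y|^p.\qquad∎$$

## 5. A by-product: the exact limiting width

Wang and Ramdas leave a gap between their lower bound $\sigma\sqrt\varepsilon$ and their upper bound $28\sigma\sqrt\varepsilon$. Changing the two clipping levels closes this gap as $t\to\infty$.

**Proposition.** *Let $p=2$, $\kappa=\sigma^2$ and $0<\varepsilon<\frac12$, and put $w_*=\sigma\sqrt{8\varepsilon/(1-2\varepsilon)}$.*

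1. *For each $w>w_*$, there are a robust confidence sequence and a deterministic time after which its width is at most $w$ for every data sequence.*
2. *There is an admissible $Q$ under which every robust confidence sequence, with probability at least $1-2\alpha$, has width at least $w_*$ at all times.*

The number $w_*$ is known to be the largest gap between the means of two laws with variance $\sigma^2$ at total variation distance $2\varepsilon$; see Nishiyama [N, Theorem 1]. The proof does not use this fact.

*Proof.* Put $d=\sqrt{8\varepsilon(1-2\varepsilon)}$. Then $d^2+(1-4\varepsilon)^2=1$ and $w_*=8\varepsilon\sigma/d$.

(1) Let $a=(1-4\varepsilon)\sigma/d$, and let $\ell$ clip to $[-a,a+w]$. This interval has length $R=2a+w>2\sigma/d>0$. Since $\ell(y)\le\frac12(y-a+|y+a|)$, Cauchy–Schwarz and the total variation bound from Section 2 give
$$2\,\mathbb E_Q\,\ell\big(\pm(X-\mu)\big)\le\sqrt{\sigma^2+a^2}-a+2\varepsilon R=(1-2\varepsilon)w_*+2\varepsilon w=:\gamma<w .$$
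Define $J_t$ as in Section 3, with $\ell$ in place of $\psi$, weights $\lambda_i=1$, and
$$r_t=\frac{t\gamma}2+R\sqrt{\frac t2\log\frac{2t(t+1)}\alpha}.$$
Hoeffding's inequality says that a sum of $t$ independent variables, each with range of length $R$, exceeds its mean by $x>0$ with probability at most $e^{-2x^2/(tR^2)}$. So each defining inequality fails at $m=\mu$ and time $t$ with probability at most $\alpha/(2t(t+1))$. Summing over $t$ and the two inequalities proves coverage.

As in (3), $\ell(x)+\ell(y)\ge\min\{x+y,w\}$. Hence $\min\{\operatorname{diam}J_t,\,w\}\le2r_t/t$, and the right side tends to $\gamma<w$.

(2) Let $P_\pm$ put mass $1-2\varepsilon$ at $0$ and mass $2\varepsilon$ at $\pm2\sigma/d$. These laws have variance $\sigma^2$ and means $\pm w_*/2$. Both lie at distance $\varepsilon$ from $Q=(P_++P_-)/2$. Under $Q$, both means are therefore covered at all times with probability at least $1-2\alpha$. ∎
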